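\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Local Tur\'an densities of hypergraphs for every ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $r$-uniform hypergraph has property $(q,p)$ if any $q$ of its vertices contain a clique on $p$ vertices. Let $t_r(q,p)$ be the least asymptotic edge density of such hypergraphs. Frankl, Huang and R\"odl asked for the value of $\lim_{p\to\infty}t_r(\lfloor\gamma p\rfloor+1,p+1)$ for real $\gamma>1$. We solve this problem asymptotically for every $\gamma$: the limit is $(e^{h(\gamma)}+o(1))\gamma^{-r}$ as $r\to\infty$. Here $h(\gamma)$ is the least entropy of a probability space carrying a random subset that has measure $1/\gamma$ and contains each point with probability $1/\gamma$. The formula holds as soon as $p/r^3\to\infty$. We also find the limit within an absolute constant factor for all $r$ and $\gamma$. Finally, for all $3\le k\le r$ and large $p$, we find the exact local Tur\'an density when $\gamma$ equals or slightly exceeds $k/(k-1)$. These results answer three questions of Frankl and Nie.
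\end{abstract}

\section{Introduction}

An $r$-uniform hypergraph, or $r$-graph, $H$ consists of a finite vertex set $V(H)$ and a family of $r$-subsets of $V(H)$, called edges. We write $e(H)$ for the number of edges. A vertex set is a clique if all its $r$-subsets are edges, and it is independent if none of them is. The size of a largest independent set is $\alpha(H)$. We write $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. Logarithms are natural unless a base is shown. The entropy of a discrete probability distribution $\nu$ is $\Ent(\nu)=\sum_x\nu(x)\log(1/\nu(x))$.

\subsection{Tur\'an problems}

For a family $\mathcal F$ of $r$-graphs, $\ex(n,\mathcal F)$ is the largest number of edges in an $n$-vertex $r$-graph containing no member of $\mathcal F$. The ratio $\ex(n,\mathcal F)/\binom nr$ is non-increasing in $n$ \cite{KNS}, and its limit $\pi(\mathcal F)$ is the Tur\'an density of $\mathcal F$. For graphs, the theorem of Erd\H os, Stone and Simonovits \cite{ESim,ESt} expresses $\pi(\mathcal F)$ through chromatic numbers. Nothing comparable is known for $r\ge3$. Even the density of the complete $3$-graph on four vertices is open; see \cite{JPILY} for a recent upper bound.

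\subsection{Local Tur\'an density}

\begin{definition}[see \cite{FHR}]
Let $q\ge p\ge r\ge2$. An $r$-graph has property $(q,p)$ if every set of $q$ vertices contains a clique of size $p$. Let $T_r(n,q,p)$ be the least number of edges of an $n$-vertex $r$-graph with this property. The local Tur\'an density is $t_r(q,p)=\lim_{n\to\infty}T_r(n,q,p)/\binom nr$.
\end{definition}

Let $\mathcal G^r_{q,p}$ be the family of $q$-vertex $r$-graphs $G$ with $\alpha(G)<p$. Taking complements gives
\begin{equation}\label{compl}
t_r(q,p)=1-\pi(\mathcal G^r_{q,p}).
\end{equation}
For every real $\gamma>1$, the limit
\[
\hat t_r(\gamma)=\lim_{p\to\infty}t_r(\lfloor\gamma p\rfloor+1,p+1)
\]
exists \cite{FGMS,FN}. It is known that $\hat t_2(\gamma)=1/\lfloor\gamma\rfloor$ \cite{ESp} and that $\hat t_r(\gamma)=1$ for $\gamma<r/(r-1)$ \cite{SF}. For integer $\gamma$, disjoint cliques are optimal.

\begin{theorem}[Frankl--Huang--R\"odl \cite{FHR}, K\"uhn--Sauermann \cite{KS}]
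For all integers $r,a\ge2$ we have $\hat t_r(a)=a^{1-r}$. Moreover, $t_r(ap+1,p+1)=a^{1-r}$ for all sufficiently large $p$.
\end{theorem}

The second statement was conjectured in \cite{FHR} for $a=2$ and proved recently in \cite{KS}. The subject of this paper is the case of real $\gamma$.

\begin{question}[Frankl--Huang--R\"odl \cite{FHR}]\label{QFHR}
What is $\hat t_r(\gamma)$ for real $\gamma>1$? Is it equal to $\lfloor\gamma\rfloor^{1-r}$?
\end{question}

Fang, Gao, Ma and Song \cite{FGMS} and Frankl and Nie \cite{FN} showed that the suggested value is wrong in general. The former authors found $\hat t_3$ on $[\frac32,\frac74)\cup[2,\frac73)\cup[3,\frac{22}7)$ and $\hat t_4$ on $[\frac43,\frac75)$, and proved that $\hat t_r(\frac r{r-1})=1-r!/r^r$. In these cases $t_r(\lfloor\gamma p\rfloor+1,p+1)$ is eventually constant in $p$, and they asked whether this always happens. Frankl and Nie proved a general lower bound.

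\begin{theorem}[Frankl--Nie \cite{FN}]\label{FNlower}
For all $r\ge2$ and $\gamma>1$ we have $\hat t_r(\gamma)\ge\gamma^{1-r}$.
\end{theorem}

Their upper bounds come from \emph{pattern constructions}: split the vertices into finitely many parts, and place cliques on certain unions of parts so that any $q$ vertices have at least $q/\gamma$ members in one of these cliques. Long tight cycles as patterns give $\hat t_r(\gamma)\le r\gamma^{1-r}$, which leaves a gap of a factor $r$. Their paper ends with three questions.

\begin{question}[Frankl--Nie \cite{FN}]\label{QFN}
\
\begin{enumerate}
\item[(1)] Do pattern constructions always give the true value of $\hat t_r(\gamma)$?
\item[(2)] Is $\hat t_r(3/2)=(2^r-1)/3^{r-1}$?
\item[(3)] Is $\hat t_r(a+\theta)=\big(a-1+\hat t_r(1+\theta)^{-1/(r-1)}\big)^{1-r}$ for integers $a\ge2$ and $0\le\theta<1$? That is, is it optimal to add $a-1$ disjoint cliques to the best construction for $1+\theta$?
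\end{enumerate}
\end{question}

\subsection{Our results}

Throughout the paper we write
\[
\beta=\frac1\gamma\qquad\text{and}\qquad m=\max\Big\{\gamma,\frac{\gamma}{\gamma-1}\Big\},
\]
so that $m\ge2$ and $\min\{\beta,1-\beta\}=1/m$.

\begin{definition}
A probability distribution $\nu$ with full support on a countable set $\Omega$ is $\gamma$-balanced if there is a random set $A\subset\Omega$ such that
\[
\nu(A)=1/\gamma\ \text{ almost surely}\qquad\text{and}\qquad\PP(x\in A)=1/\gamma\ \text{ for every }x\in\Omega.
\]
Let $h(\gamma)$ be the infimum of $\Ent(\nu)$ over all $\gamma$-balanced $\nu$.
\end{definition}

Our main result answers Question \ref{QFHR} asymptotically for every real $\gamma$.

\begin{theorem}\label{main}
For every real $\gamma>1$, the number $h(\gamma)$ is finite and
\[
\hat t_r(\gamma)=\big(e^{h(\gamma)}+o(1)\big)\gamma^{-r}\qquad\text{as }r\to\infty.
\]
The same formula holds for $t_r(\lfloor\gamma p\rfloor+1,p+1)$ whenever $p=p(r)$ satisfies $p/r^3\to\infty$.
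\end{theorem}

\noindent{\bf Remark 1.} If $m$ is an integer, then $e^{h(\gamma)}=m$. Otherwise $e^{h(\gamma)}\ge m+\log2$ (Proposition \ref{hvalues}). Thus Theorem \ref{FNlower} has the right order of magnitude for every fixed $\gamma$, but it is asymptotically sharp only for integers. For every other $\gamma$, the value suggested in Question \ref{QFHR} is too large by an exponential factor.

\medskip

The second theorem is uniform in both parameters.

\begin{theorem}\label{uniform}
For all $r\ge3$ and $\gamma>1$,
\[
1-(1-\gamma^{-r})^{\lfloor m\rfloor}\le\hat t_r(\gamma)\le(m+210)\gamma^{-r}.
\]
In particular, $\hat t_r(\gamma)$ is within an absolute constant factor of $\min\{1,m\gamma^{-r}\}$.
\end{theorem}

The third theorem gives exact values. Let $S(r,k)$ denote the Stirling number of the second kind.

\begin{theorem}\label{exact}
For all integers $3\le k\le r$ there are $\eps>0$ and $p_0$ such that
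\[
t_r(\lfloor\gamma p\rfloor+1,p+1)=1-\frac{k!\,S(r,k)}{k^r}
\]
whenever $\frac k{k-1}\le\gamma\le\frac k{k-1}+\eps$ and $p\ge p_0$.
\end{theorem}

\noindent{\bf Remark 2.} The matching construction appears in \cite{FGMS,FN}. Its optimality at $\gamma=k/(k-1)$ was known for $k=r$ \cite{FGMS} and for $k=2$ \cite{KS}. Zderzhikov and Shabanov \cite[Theorem 5.1]{ZS} recently proved that if $s$ divides $n$, then among all distributions on $s$-subsets of $[n]$, the uniform distribution on the blocks of a partition stochastically minimizes the time needed to cover $[n]$. Together with Proposition \ref{variational} below, their result already gives the limit $\hat t_r(\frac k{k-1})$. What is new in Theorem \ref{exact} is that this value is attained for finite $p$ and on an interval. This answers the question from \cite{FGMS} on these intervals. The proof uses an extension of the covering inequality to non-integer ratios (Theorem \ref{cover}), which we prove from scratch.

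\begin{corollary}\label{answers}
The answer to Question \ref{QFN}(1) is yes, in the sense that $\hat t_r(\gamma)$ is the infimum of the densities of pattern constructions. The answer to (2) is yes for all $r\ge3$. The answer to (3) is no: the formula fails for $a=2$, $\theta=1/7$ and all large $r$.
\end{corollary}

Section \ref{secrandom} restates the problem in terms of random sets. Section \ref{secasym} contains the constructions and the proof of Theorem \ref{main}. In Section \ref{secexact} we prove the covering inequality and Theorems \ref{uniform} and \ref{exact}. Section \ref{secconc} lists what remains open.

\section{Local Tur\'an densities and random sets}\label{secrandom}

\begin{definition}
A $\gamma$-system is a finite probability space $(\Omega,\nu)$ together with a random set $A\subset\Omega$ that always satisfies $\nu(A)\ge1/\gamma$. For independent copies $A_1,\dots,A_r$ of $A$, let
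\[
c_r(A)=\PP(A_1\cap\dots\cap A_r\ne\emptyset).
\]
\end{definition}

In our constructions we use only the union bound
\begin{equation}\label{union}
c_r(A)\le\sum_{x\in\Omega}\PP(x\in A)^r.
\end{equation}

The fractional chromatic number $\chi_f(F)$ of an $r$-graph $F$ is the least $\gamma$ for which some probability distribution on the independent sets of $F$ covers every vertex with probability at least $1/\gamma$. Let $\mathcal B(N,\gamma)$ be the family of $N$-vertex $r$-graphs $F$ with $\chi_f(F)>\gamma$. A blow-up of $F$ is obtained by replacing the vertices with disjoint nonempty classes and each edge with the corresponding complete $r$-partite $r$-graph. As in \cite{FGMS}, we use the following theorem.

\begin{theorem}[Brown--Simonovits \cite{BS}]\label{blowup}
Replacing each member of a finite family of $r$-graphs by one of its blow-ups does not change the Tur\'an density of the family.
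\end{theorem}

\begin{lemma}\label{reduce}
Let $\gamma>1$, $p\ge r-1$ and $q=\lfloor\gamma p\rfloor+1$.
\begin{enumerate}
\item[(1)] Every $\gamma$-system satisfies $t_r(q,p+1)\le c_r(A)$.
\item[(2)] If $r\le N<p$ and $\gamma'\ge\gamma p/(p-N)$, then $t_r(q,p+1)\ge1-\pi(\mathcal B(N,\gamma'))$. In particular, some $N$-vertex $r$-graph $F$ with $\chi_f(F)\le\gamma'$ has at most $t_r(q,p+1)\binom Nr$ non-edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Give each $v\in[n]$ an independent copy $A_v$ of $A$. Let the edges be the $r$-sets of vertices whose sets have a common point. The expected edge density is $c_r(A)$. The sets of any $q$ vertices have total measure at least $q/\gamma>p$, so some point lies in at least $p+1$ of them. The corresponding vertices form a clique.

(2) Let $F\in\mathcal B(N,\gamma')$. By the minimax theorem there is a probability vector $y$ on $V(F)$ with $y(I)<1/\gamma'$ for every independent set $I$. Choose integers $1\le n_v\le qy_v+1$ with sum $q$. The blow-up of $F$ with these class sizes has independence number less than $q/\gamma'+N\le p+1$, so it belongs to $\mathcal G^r_{q,p+1}$. The first claim now follows from \eqref{compl} and Theorem \ref{blowup}. The second follows from $\pi(\mathcal B(N,\gamma'))\le\ex(N,\mathcal B(N,\gamma'))/\binom Nr$.
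\end{proof}

\begin{proposition}\label{variational}
The number $\hat t_r(\gamma)$ is the infimum of $c_r(A)$ over all $\gamma$-systems.
\end{proposition}

\begin{proof}
One inequality is Lemma \ref{reduce}(1). For the other, fix $N$ and let $p\to\infty$ in Lemma \ref{reduce}(2). There are only finitely many $r$-graphs on $[N]$, so one of them, say $F$, has $\chi_f(F)\le\gamma$ and at most $\hat t_r(\gamma)\binom Nr$ non-edges. Let $(\Omega,\nu)$ be a distribution on independent sets witnessing $\chi_f(F)\le\gamma$. Put $A=\{I\in\Omega:v\in I\}$ for a uniformly random vertex $v$. This is a $\gamma$-system with $c_r(A)\le\hat t_r(\gamma)+\binom r2/N$. Now let $N\to\infty$.
\end{proof}

The hypergraph in the proof of Lemma \ref{reduce}(1) is a pattern construction, with one part for each value of $A$ and one clique for each point of $\Omega$. Hence Proposition \ref{variational} answers Question \ref{QFN}(1).

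\section{Asymptotic values of local Tur\'an densities}\label{secasym}

\subsection{Extremal constructions}

For irrational $\gamma$, no finite distribution is $\gamma$-balanced. We correct the resulting errors with points whose weights decrease geometrically. The lighter points are used slightly less often, so their contribution to \eqref{union} also decreases geometrically.

\begin{definition}
For an integer $n\ge1$ and $0<\kappa\le1$, let $L=\lfloor\log_2(1/\kappa)\rfloor$. The ladder $\Gamma(n,\kappa)$ is the set $\{0,\dots,L\}\times[n]$ with the probability measure $\omega$ for which $\omega(\ell,i)$ is proportional to $2^{-\ell}$.
\end{definition}

\begin{lemma}\label{ladder}
Suppose that the numbers $a_\ell=a+\kappa(2-\ell)$, for $0\le\ell\le L$, lie in $[3/n,1-3/n]$. Then there is a random set $R\subset\Gamma(n,\kappa)$ that contains each point $(\ell,i)$ with probability $a_\ell$ and always satisfies $\omega(R)\ge a$.
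\end{lemma}

\begin{proof}
We round with a single random number, as in systematic sampling \cite{Madow}. Let $\xi$ be uniform in $[0,1)$, and put
\[
T_\ell=n\sum_{i=0}^\ell a_i2^{\ell-i},\qquad S_\ell=\lfloor T_\ell+\xi\rfloor,\qquad N_\ell=S_\ell-2S_{\ell-1},
\]
with $S_{-1}=0$. Since $\EE S_\ell=T_\ell$ and $|S_\ell-T_\ell|<1$, we have $\EE N_\ell=na_\ell$ and $|N_\ell-na_\ell|<3$. In particular $0\le N_\ell\le n$. Let $R$ consist of a uniformly random $N_\ell$-subset of each level $\{\ell\}\times[n]$. The inclusion probabilities are as required. Using $\sum_{\ell=0}^L(2-\ell)2^{-\ell}=2+L2^{-L}$ and $2^{-L}<2\kappa$, we get
\[
\sum_{\ell}N_\ell2^{-\ell}=2^{-L}S_L>n\sum_\ell a_\ell2^{-\ell}-2^{-L}\ge an\sum_\ell2^{-\ell}+2n\kappa-2\kappa.
\]
Hence $\omega(R)\ge a$.
\end{proof}

\begin{proposition}\label{upperuniform}
For all $r\ge3$ and $\gamma>1$ there is a $\gamma$-system with $c_r(A)\le(m+210)\gamma^{-r}$.
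\end{proposition}

\begin{proof}
Note that $m\beta=1$ if $\gamma\ge2$, and $m\beta=m-1$ if $\gamma<2$. Suppose first that $r<4m\beta$. If $\gamma<2$, then $\gamma^r<e^4$ and we may take $A=\Omega$. If $\gamma\ge2$, then $r=3$, and a uniformly random singleton in a uniform space of $\lfloor\gamma\rfloor$ points gives $c_3(A)=\lfloor\gamma\rfloor^{-2}\le(\gamma+4)\gamma^{-3}$.

Now let $r\ge4m\beta$. Write $m=j+b$, where $j\ge0$ is an integer and $2\le b<3$, and put $\kappa=m\beta/(br)\le1/(4b)$. Let $\Omega$ consist of $j$ points of measure $1/m$, which we call cells, and the ladder $\Gamma(18,\kappa)$ scaled to have measure $b/m$. Let $a=1/b$ if $\gamma\ge2$, and $a=1-1/b$ otherwise. Then
\[
a+2\kappa\le1-\frac1{2b}\le\frac56\qquad\text{and}\qquad a-\kappa(L-2)\ge\frac13-\frac18>\frac16,
\]
so Lemma \ref{ladder} provides a random set $R$.

Choose each cell with probability $1/m$, and choose the ladder with the remaining probability $b/m$. If $\gamma\ge2$, let $A$ be the chosen cell, or $R$ if the ladder is chosen. If $\gamma<2$, let $A$ be the complement of the chosen cell, or the union of $R$ and all cells if the ladder is chosen. In both cases $A$ has measure at least $\beta$. It contains each cell with probability $\beta$, and each point of level $\ell$ with probability $\beta(1+(2-\ell)/r)$. By \eqref{union},
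\[
\gamma^rc_r(A)\le j+18\sum_{\ell\ge0}e^{2-\ell}<m+210.\qedhere
\]
\end{proof}

The next construction is asymptotically optimal. Starting from a balanced distribution $\nu$, we would like to use the point $x$ with probability $\beta\big(1+(\Ent(\nu)+\log\nu(x))/r\big)$, since then the sum in \eqref{union} is about $e^{\Ent(\nu)}\gamma^{-r}$. Such a perturbation of the law of $A$ need not exist. We obtain one from the Lagrange multipliers of an auxiliary minimization problem.

\begin{proposition}\label{upperentropy}
Let $\nu$ be $\gamma$-balanced with finite entropy, and let $\eps>0$. For all sufficiently large $r$ there is a $\gamma$-system with $c_r(A)\le(e^{\Ent(\nu)}+\eps)\gamma^{-r}$.
\end{proposition}

\begin{proof}
Let $A^*\subset\Omega$ witness that $\nu$ is balanced, and fix a large constant $K$. For a finite set $\Omega_0\subset\Omega$, let $\mu$ be the law of $A^*\cap\Omega_0$ and let $\mathcal A$ be the support of $\mu$. For probability vectors $y$ on $\Omega_0$, define
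\[
d(y)=\max_{S\in\mathcal A}|y(S)-\beta|,\qquad\Phi(y)=\Ent(y)+Kd(y).
\]
If $\Omega_0$ is large enough, the normalized restriction of $\nu$ has $\Phi\le\Ent(\nu)+1/K$. Fix such an $\Omega_0$ and a minimizer $y$ of $\Phi$. Write $d=d(y)$ and $\Phi^*=\Phi(y)\le\Ent(\nu)+1/K$, and let $\Omega_1$ be the support of $y$.

On the simplex of probability vectors on $\Omega_1$, the entropy is differentiable at $y$, and $d(\cdot)$ is the maximum of the linear functions $y'\mapsto\pm\sum_xy'_x(\mathbf 1_{x\in S}-\beta)$. By minimality, $-\nabla\Ent(y)$ is, up to a constant vector, $K$ times a convex combination of the gradients of the linear functions that attain the maximum at $y$. Thus there are real numbers $\lambda_S$ and $C$ with
\[
\sum_{S\in\mathcal A}\lambda_S(y(S)-\beta)=Kd,\qquad\sum_{S\in\mathcal A}\lambda_S(\mathbf 1_{x\in S}-\beta)=\log y_x+C\quad(x\in\Omega_1).
\]
Averaging the second identity with weights $y_x$ shows that $C=\Phi^*$.

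For large $r$, the formula
\[
\mu_r(S)=\mu(S)+\frac\beta r\Big(\lambda_S-\mu(S)\sum_{S'\in\mathcal A}\lambda_{S'}\Big)
\]
defines a probability distribution on $\mathcal A$. From now on $S$ has law $\mu_r$. Every point has probability $\beta$ under $\mu$, so
\[
\PP(x\in S)=\beta\Big(1+\frac{\Phi^*+\log y_x}r\Big)\quad(x\in\Omega_1),\qquad\EE[y(S)-\beta]=\frac{\beta Kd}r.
\]
In particular,
\begin{equation}\label{maincost}
\sum_{x\in\Omega_1}\PP(x\in S)^r\le\beta^re^{\Phi^*}.
\end{equation}
If $d=0$, then $(\Omega_1,y)$ with the random set $S\cap\Omega_1$ is a $\gamma$-system, and we are done.

If $d>0$, add to $(\Omega_1,y)$ the ladder $\Gamma(n,\beta/r)$ with $n=\lceil6m\rceil$, scaled to have total weight $\eta=4md$. Given $S$, take $R$ from Lemma \ref{ladder} with $a=\beta-(y(S)-\beta)/\eta$. This is allowed for large $r$, because $|a-\beta|\le1/(4m)$ and $|a_\ell-a|=O(\log r/r)$. The set $A=(S\cap\Omega_1)\cup R$ has weight at least $y(S)+\eta a=\beta(1+\eta)$, so after normalization we have a $\gamma$-system. A point of level $\ell$ belongs to $A$ with probability
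\[
\beta\Big(1+\frac{2-\ell-K/(4m)}r\Big).
\]
By \eqref{union} and \eqref{maincost},
\[
\gamma^rc_r(A)\le e^{\Ent(\nu)+1/K}+12ne^{-K/(4m)}.
\]
Since $n$ does not depend on $K$, this is at most $e^{\Ent(\nu)}+\eps$ when $K$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

It suffices to prove the statement for finite $p$, since $p(r)$ may grow arbitrarily fast. Let $p/r^3\to\infty$ and put
\[
\Lambda=\liminf_{r\to\infty}\gamma^r\,t_r(\lfloor\gamma p\rfloor+1,p+1).
\]
By Lemma \ref{reduce}(1) and Proposition \ref{upperuniform}, $\Lambda$ is finite. We shall find a $\gamma$-balanced distribution of entropy at most $\log\Lambda$. The theorem then follows from Lemma \ref{reduce}(1) and Proposition \ref{upperentropy}. Below, $r$ tends to infinity along a sequence attaining $\Lambda$, and we pass to subsequences freely.

Let $N=\lceil\sqrt{pr}\,\rceil$ and $\beta'=\beta(1-N/p)$. Then $N/r^2\to\infty$ and $\beta'=\beta(1-o(1/r))$. Lemma \ref{reduce}(2) gives an $N$-vertex $r$-graph $F$ with at most $(\Lambda+o(1))\beta^r\binom Nr$ non-edges, and a random independent set $I$ of $F$ containing each vertex with probability at least $\beta'$. Let $\mu$ be the uniform measure on $V(F)$.

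\medskip\noindent\emph{Step 1: grouping the independent sets.}
Put $\delta=r^{-1/2}$ and $M=\lfloor\exp(r^{1/3})\rfloor$. Let $I_1$ be a largest possible value of $I$, and let the first group consist of all values $I'$ with $\mu(I'\setminus I_1)\le\delta$. Let $I_2$ be a largest ungrouped value, form the second group from the ungrouped values in the same way, and continue. Stop when $M$ groups have been formed or no ungrouped value has measure at least $\beta/2$. Write $a_i=\mu(I_i)$, and let $\rho$ be the probability that $I$ is ungrouped.

A uniformly random $r$-subset of $V(F)$ lies in $I_i$ with probability at least $(a_i-r/N)^r=(1-o(1))a_i^r$, uniformly in $i$. Given this event, it lies in a specified earlier set $I_j$ with probability at most $(1-\delta)^r\le e^{-\sqrt r}$. Since $Me^{-\sqrt r}\to0$ and every $r$-subset of $I_i$ is a non-edge, we obtain
\begin{equation}\label{sumai}
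\sum_ia_i^r\le(\Lambda+o(1))\beta^r.
\end{equation}
Consequently $a_i\le\beta(1+O(1/r))$ for all $i$. If $M$ groups were formed, then \eqref{sumai} also gives $a_M\le\beta(1-\frac12r^{-2/3})$. So in any case every ungrouped value has measure at most $\beta(1-\frac12r^{-2/3})$, which is less than $\beta'$.

Now use $\EE\mu(I)\ge\beta'$. Together with the last two bounds, it gives $\rho=O(r^{-1/3})$. It also shows that the conditional mean of $\mu(I)$, given that $I$ is grouped, is at least $\beta'$. Let $\nu_i$ be the conditional probability of the $i$th group. Every set in this group has measure at most $a_i$, so
\begin{equation}\label{meanai}
\sum_i\nu_ia_i\ge\beta'.
\end{equation}

\medskip\noindent\emph{Step 2: bounding the entropy.}
Put $\tau=1/(r-1)$. H\"older's inequality, \eqref{sumai} and \eqref{meanai} give
\[
\Big(\sum_i\nu_i^{1+\tau}\Big)^{-1/\tau}\le(\beta')^{-r}\sum_ia_i^r\le\Lambda+o(1).
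\]
In particular $\Lambda\ge1$. Using $e^{-x}\ge1-x$, we deduce that
\begin{equation}\label{renyi}
\sum_i\nu_i\,\frac{1-\nu_i^\tau}\tau\le\log\Lambda+o(1).
\end{equation}
Renumber the groups so that $\nu_1\ge\nu_2\ge\cdots$, and put $\nu_i=0$ and $I_i=\emptyset$ for unused indices. For fixed $J\ge2$ and $i>J$ we have $\nu_i\le1/J$. Hence \eqref{renyi} implies
\[
\sum_{i>J}\nu_i\le\frac{\log\Lambda}{\log J}+o(1).
\]
So along a subsequence, $(\nu_i)$ converges in $\ell^1$ to a probability distribution $\nu^*$ on $\mathbb N$. Fatou's lemma and \eqref{renyi} give $\Ent(\nu^*)\le\log\Lambda$.

\medskip\noindent\emph{Step 3: the limit is balanced.}
For a uniformly random vertex $v$, let $A=\{i:v\in I_i\}$. Then $\PP(i\in A)\le\beta+o(1)$ for every $i$. Let $g(v)$ be the probability that $I$ contains $v$ and belongs to a group $i$ with $v\notin I_i$. The definition of the groups gives $\EE g(v)\le\delta$, and every vertex satisfies
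\[
\beta'\le\sum_{i\in A}\nu_i+\rho+g(v).
\]
Thus $\nu^*(A)\ge\beta-o(1)$ with probability $1-o(1)$.

The space $\{0,1\}^{\mathbb N}$ is compact, and $A\mapsto\nu^*(A)$ is continuous on it. Along a subsequence, $A$ therefore converges in distribution to a random set $A^*$ such that $\nu^*(A^*)\ge\beta$ almost surely and $\PP(i\in A^*)\le\beta$ for all $i$. Since $\EE\nu^*(A^*)=\sum_i\nu^*(i)\PP(i\in A^*)$, the first inequality is an equality, and so is the second whenever $\nu^*(i)>0$. Hence $\nu^*$, restricted to its support, is $\gamma$-balanced. \qed

\subsection{Some values of $h$}

Let $\|m\|$ be the distance from $m$ to the nearest integer.

\begin{proposition}\label{hvalues}
If $m$ is an integer, then $e^{h(\gamma)}=m$. Otherwise
\[
m+\log2\le m\,2^{(1+\|m\|)/m}\le e^{h(\gamma)}\le m+210,
\]
and the middle inequality is an equality when $\|m\|=1/2$.
\end{proposition}

\begin{proof}
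The upper bound follows from Theorem \ref{main} and Proposition \ref{upperuniform}. Replacing $A$ by its complement shows that $h(\gamma)=h(\frac\gamma{\gamma-1})$, so we may assume $\gamma=m$. Let $\nu$ be balanced and put $x_i=m\nu(i)$. Then $A$ has $x$-weight $1$, every $x_i$ is at most $1$, and
\[
\Ent(\nu)=\log m+\frac1m\sum_ix_i\log(1/x_i).
\]
The case of integer $m$ follows, with the uniform distribution as an optimum.

Otherwise let $\theta=m-\lfloor m\rfloor$. Call $i$ large if $x_i>1/2$. Suppose that there are $n$ large points and that the other points have total weight $s$. The set $A$ contains at most one large point, so $n/m\le1$ and hence $n\le\lfloor m\rfloor$. With probability $1-n/m>0$ it contains none, so $s\ge1$. We have $x\log(1/x)\ge\min\{x,1-x\}\log2$ on $[0,1]$, and therefore
\[
\sum_ix_i\log(1/x_i)\ge\big(s+(n-m+s)\big)\log2,\qquad\text{where }n-m+s\ge0.
\]
If $n=\lfloor m\rfloor$, the right side is at least $(2-\theta)\log2$. If $n<\lfloor m\rfloor$, then $s\ge1+\theta$ and it is at least $(1+\theta)\log2$. This proves the lower bound. For $\theta=1/2$, equality is attained by $m-3/2$ points of weight $1$ and three points of weight $1/2$, with $A$ uniform among the $m-3/2$ singletons and three pairs in proportion $2:1$ per set.
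\end{proof}

\begin{proof}[Proof of Corollary \ref{answers}]
Part (1) is Proposition \ref{variational}, and part (2) is the case $k=3$ of Theorem \ref{exact}. For (3), take $\nu=\frac1{15}(4,4,2,2,1,1,1)$. Let $A$ be a uniformly random set of type $4+2+1$, $4+1+1+1$ or $2+2+1+1+1$, the types being chosen with probabilities $\frac{12}{15}$, $\frac2{15}$ and $\frac1{15}$. Then $\nu(A)=\frac7{15}$, and every point lies in $A$ with probability $\frac7{15}$. Since $e^{\Ent(\nu)}=15\cdot2^{-4/3}$, Theorem \ref{main} gives
\[
\hat t_r(15/7)\le\big(7\cdot2^{-4/3}+o(1)\big)(15/7)^{1-r}.
\]
On the other hand, $\hat t_r(8/7)=(7+o(1))(8/7)^{1-r}$ by Theorem \ref{main} and Proposition \ref{hvalues}. The formula in Question \ref{QFN}(3) would therefore give $\hat t_r(15/7)=(7^{8/15}+o(1))(15/7)^{1-r}$. But $7\cdot2^{-4/3}<7^{8/15}$, because $7^7<2^{20}$.
\end{proof}

\section{Exact values of some local Tur\'an densities}\label{secexact}

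\subsection{A covering inequality}

Sets have empty intersection exactly when their complements cover the space. In this subsection we bound the probability that small random sets cover.

Write a real number $u>0$ as $u=j+\theta$, where $j\ge0$ is an integer and $0<\theta\le1$. Define
\[
Q_u(\lambda)=\Big(1-\frac{\theta\lambda}u\Big)\prod_{i=1}^j\Big(1-\frac\lambda i\Big).
\]
This polynomial has the $\lceil u\rceil$ distinct roots $1,\dots,j,u/\theta$. For $z\ge0$ and an integer $s\ge1$, let $\phi_s(\lambda)=(1-z\lambda)_+^s$. For a rational function $R$ with simple real poles, let
\[
\langle R\rangle_s=\sum_{\text{poles }\lambda}\phi_s(\lambda)\operatorname{Res}_\lambda R,\qquad\text{and put}\qquad W_s(u,z)=\Big\langle\frac1{\lambda Q_u(\lambda)}\Big\rangle_s.
\]
For $u\le1$ we have $W_s(u,z)=1-(1-z)_+^s$. For an integer $k$ and $z\le1/k$,
\[
W_s(k,z)=\sum_{i=0}^k(-1)^i\binom ki(1-iz)^s.
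\]
This is the probability that $s$ independent balls hit all of $k$ boxes, when each box has probability $z$. The function $W_s$ is continuous for $u,z>0$. Indeed, as $\theta\to0$ with $j\ge1$ fixed, the root $u/\theta$ leaves the support of $\phi_s$ and its factor in $Q_u$ tends to $1$.

\begin{theorem}\label{cover}
Let $\Omega$ be a finite set with positive weights $w$ of total weight $u$. Let $B\subset\Omega$ be a random set that always satisfies $w(B)\le1$, and let $z\ge\EE w(B)/u$. For every integer $s\ge\max\{1,\lceil u\rceil-1\}$, independent copies $B_1,\dots,B_s$ of $B$ satisfy
\[
\PP(B_1\cup\dots\cup B_s=\Omega)\le W_s(u,z).
\]
\end{theorem}

We need a standard fact about divided differences. For distinct nodes $x_0,\dots,x_n\ge0$ and $z>0$,
\begin{equation}\label{dd}
(-1)^n\phi_s[x_0,\dots,x_n]\ge0\quad\text{if }s\ge n-1,
\end{equation}
and the inequality is strict if $s\ge n$ and some node is less than $1/z$. This holds because $(-1)^n\phi_s^{(n)}$ is a nonnegative measure, and a divided difference of order $n\ge1$ is the integral of the $n$th derivative against a B-spline, which is positive between the extreme nodes \cite{dB}. For distinct positive $x_0,\dots,x_n$ we have
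\begin{equation}\label{res}
\Big\langle-\prod_{i=0}^n(1-\lambda/x_i)^{-1}\Big\rangle_s=x_0\cdots x_n\,(-1)^n\phi_s[x_0,\dots,x_n].
\end{equation}
Similarly, $W_s(u,z)$ is a positive multiple of $(-1)^{\lceil u\rceil}\phi_s[0,1,\dots,j,u/\theta]$. Thus $W_s(u,z)\ge0$ for $s\ge\lceil u\rceil-1$. Also $W_s(u,0)=0$.

\begin{lemma}\label{key}
Let $s\ge u>1$ and $z>0$, and put $D=\langle-1/Q_u\rangle_{s-1}$. Then
\[
D\ge0,\qquad W_s(u,z)=W_{s-1}(u,z)+zD,\qquad\partial_zW_s(u,z)=sD.
\]
Moreover, for $0<X\le1$,
\begin{equation}\label{chord}
W_{s-1}(u-X,z)\le W_{s-1}(u,z)+\frac XuD.
\end{equation}
The inequality \eqref{chord} is strict if $u$ is an integer, $uz<1$ and $X<1$.
\end{lemma}

\begin{proof}
We have $s-1\ge j\ge1$, so $D\ge0$ by \eqref{dd} and \eqref{res}. The two identities follow from $\phi_s=(1-z\lambda)\phi_{s-1}$ and $\partial_z\phi_s=-s\lambda\phi_{s-1}$.

Let $u'=u-X$ and $\theta'=u'-\lceil u'\rceil+1$. The right side of \eqref{chord} minus the left side equals $\langle R\rangle_{s-1}$, where
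\[
R=\frac1\lambda\Big(\frac{1-X\lambda/u}{Q_u}-\frac1{Q_{u'}}\Big)=\frac{P(\lambda)}{\lambda\,Q_u(\lambda)(1-\theta'\lambda/u')}
\]
and $P$ is the following polynomial of degree at most two. If $X<\theta$, then $\theta'=\theta-X$ and
\[
P(\lambda)=\Big(1-\frac{X\lambda}u\Big)\Big(1-\frac{\theta'\lambda}{u'}\Big)-\Big(1-\frac{\theta\lambda}u\Big).
\]
If $X\ge\theta$, then $\theta'=1+\theta-X$ and
\[
P(\lambda)=\Big(1-\frac{X\lambda}u\Big)\Big(1-\frac{\theta'\lambda}{u'}\Big)-\Big(1-\frac{\theta\lambda}u\Big)\Big(1-\frac\lambda j\Big).
\]
In both cases $P(0)=P(1)=0$, so $P=c\lambda(\lambda-1)$ for some $c$. In the first case $c=X\theta'/(uu')>0$. In the second case
\[
c=\frac{X\theta'}{uu'}-\frac\theta{uj}\ge0,
\]
because $X\theta'-\theta=(X-\theta)(1-X)\ge0$ and $u'\le j$. If $X=\theta$, then $c=0$ and there is nothing to prove. Otherwise the $j+1$ numbers $2,\dots,j,u/\theta,u'/\theta'$ are distinct, and $R=-c\prod_x(1-\lambda/x)^{-1}$, where $x$ runs over these numbers. Now \eqref{chord} follows from \eqref{dd} and \eqref{res}. Under the last assumptions of the lemma we are in the first case and $u/\theta=u<1/z$, so the inequality is strict.
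\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
We use induction on $s$, together with the Lagrangian method \cite{MS,FR}. If $u\le1$, some point lies in $B$ with probability at most $z$, and the bound follows. If $s<u$, the probability is zero. These cases include $s=1$.

Now let $s\ge u>1$. For a law $\mu$ on $\{B\subset\Omega:w(B)\le1\}$, let $f(\mu)$ be the covering probability and let $z(\mu)=\EE w(B)/u$. Choose $\mu$ to maximize $f(\mu)-W_s(u,z(\mu))$. Since $W_s$ is non-decreasing in $z$, it suffices to show that this maximum is at most zero. Put $z=z(\mu)$. We may assume $z>0$.

For a fixed set $B$, let $d(B)=\PP(B\cup B_2\cup\dots\cup B_s=\Omega)$. By Lemma \ref{key}, the partial derivative of the objective with respect to $\mu(B)$ is $s(d(B)-Dw(B)/u)$. It takes the same value for all $B$ in the support of $\mu$. Averaging, we find that
\begin{equation}\label{kkt}
d(B)-\frac{w(B)}uD=f(\mu)-zD\qquad\text{for all $B$ in the support of $\mu$.}
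\end{equation}
By the Cauchy--Schwarz inequality,
\[
\EE w(B_1\cap B_2)=\sum_xw(x)\PP(x\in B_1)^2\ge uz^2=z\,\EE w(B_1).
\]
Hence some $B$ in the support, of weight $X>0$, satisfies $\EE w(B\cap B_2)\ge zX$. Equivalently, $\EE w(B_2\setminus B)\le z(u-X)$. The induction hypothesis, applied to $\Omega\setminus B$, gives $d(B)\le W_{s-1}(u-X,z)$. Finally, \eqref{kkt} and Lemma \ref{key} yield
\[
f(\mu)\le W_{s-1}(u-X,z)-\frac XuD+zD\le W_{s-1}(u,z)+zD=W_s(u,z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
The upper bound is given by Propositions \ref{variational} and \ref{upperuniform}. For $\gamma\ge2$, the lower bound follows from Theorem \ref{FNlower}. Let $\gamma<2$ and $j=\lfloor m\rfloor$, and consider a $\gamma$-system. We may assume that $\nu$ has full support. Put $w=j\nu$ and $B=\Omega\setminus A$, so that $w(B)\le j/m\le1$. If $r<j$, then $c_r(A)=1$. Otherwise Theorem \ref{cover} gives
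\[
1-c_r(A)\le W_r(j,1/m)\le\big(1-(1-1/m)^r\big)^j=(1-\gamma^{-r})^j.
\]
The second inequality holds because multinomial counts are negatively associated \cite{JP}. Proposition \ref{variational} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{exact}}

Fix $3\le k\le r$, and let
\[
\sigma=\frac{k!\,S(r,k)}{k^r}=W_r(k,1/k)=W_{r-1}(k-1,1/k).
\]
We first prove a stability form of Theorem \ref{cover}.

\begin{lemma}\label{stability}
For every $\eta>0$ there is $\eps\in(0,\eta)$ with the following property. Let $\Omega$ have total weight $u=k-\eps$. Let $\mu$ be a probability distribution with full support on a finite set $V$, and for $v\in V$ let $B_v\subset\Omega$ have weight at most $1$. Let $d(v)$ be the probability that $B_v$ and the sets of $r-1$ independent $\mu$-random vertices cover $\Omega$. Suppose that $d(v)\ge\sigma-\eps$ for all $v$. Then $V$ has a partition into $k$ classes, each of measure within $\eta$ of $1/k$, such that any $r$ vertices whose sets cover $\Omega$ meet every class.
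\end{lemma}

\begin{proof}
We let $\eps\to0$. All error terms are uniform over the systems and vertices considered. By splitting points and enlarging sets, we may assume that $w(B_v)=1$ for all $v$. Put $z_x=\mu(\{v:x\in B_v\})$, so that $\sum_xw(x)z_x=1$.

Apply Theorem \ref{cover} to $\Omega\setminus B_v$. The function $W_{r-1}$ is continuous, and $W_{r-1}(k-1,z)<\sigma$ for $z<1/k$. So the hypothesis forces the weighted mean of $z_x$ over $\Omega\setminus B_v$ to be at least $1/k-o(1)$. That is, $\sum_{x\in B_v}w(x)z_x\le1/k+o(1)$. Averaging over $v$ gives $\sum_xw(x)z_x^2\le1/k+o(1)$, and hence $\sum_xw(x)(z_x-1/k)^2=o(1)$. Therefore
\begin{equation}\label{flat}
\sum_{x\in U}w(x)z_x=\frac{w(U)}k+o(1)\qquad\text{for all }U\subset\Omega.
\end{equation}

Fix $v$, let $v'$ be $\mu$-random, and put $X=w(B_{v'}\setminus B_v)$. By \eqref{flat}, $\EE X=1-1/k+o(1)$. The set $\Omega\setminus(B_v\cup B_{v'})$ has weight $u-1-X\ge1/2$. Applying Theorem \ref{cover} to it, and using \eqref{flat} and continuity, we get
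\[
d(v)\le\EE\,W_{r-2}(k-1-X,1/k)+o(1).
\]
Apply Lemma \ref{key} with $s=r-1$, total weight $k-1$ and $z=1/k$. Let $\psi(X)$ be the difference between the two sides of \eqref{chord}. This function is continuous on $[0,1]$ and positive on $(0,1)$. We obtain
\[
\sigma-\eps\le W_{r-2}(k-1,1/k)+\frac Dk-\EE\psi(X)+o(1)=\sigma-\EE\psi(X)+o(1).
\]
So there is $\delta=o(1)$, independent of $v$, such that $\PP(\delta<X<1-\delta)\le\delta$. In view of the value of $\EE X$, we also have $\PP(X\le\delta)=1/k+o(1)$.

The function $\Delta(v,v')=w(B_{v'}\setminus B_v)=\frac12w(B_v\triangle B_{v'})$ is a pseudometric on $V$. For any $v_1,v_2$, the last paragraph provides a vertex $v'$ with $\Delta(v_1,v')\le\delta$ and $\Delta(v_2,v')\notin(\delta,1-\delta)$. Hence $\Delta(v_1,v_2)$ is at most $2\delta$ or at least $1-2\delta$. It follows that $\Delta\le2\delta$ is an equivalence relation. Each class has measure $1/k+o(1)$, so there are exactly $k$ classes. If $r$ vertices miss a class, their sets cover weight at most $k-1+2r\delta<u$.
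\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
The complement of a uniformly random point of $[k]$ is a $\gamma$-system for every $\gamma\ge k/(k-1)$, and it has $c_r(A)=1-\sigma$. By Lemma \ref{reduce}, it therefore suffices to find $\gamma_1>k/(k-1)$ and $N$ such that $\pi(\mathcal B(N,\gamma_1))\le\sigma$.

Choose $\eta$ small in terms of $r$ and $k$, and take $\eps$ from Lemma \ref{stability}. Put $u=k-\eps$ and $\gamma_1=u/(u-1)$, and let $N$ be large. Let $G$ be a $\mathcal B(N,\gamma_1)$-free $r$-graph with at least $N$ vertices. Then any set of at most $N$ vertices induces an $r$-graph with $\chi_f\le\gamma_1$. Let $\mu$ be a distribution on $V(G)$ that maximizes the probability $\lambda$ that $r$ independent $\mu$-random vertices form an edge. Since $\lambda\ge r!\,e(G)/|V(G)|^r$, it is enough to prove that $\lambda\le\sigma$.

Suppose that $\lambda>\sigma$, and delete the vertices outside the support of $\mu$. Let $L(v)$ be the set of ordered $(r-1)$-tuples that form an edge with $v$. By maximality, $\mu^{r-1}(L(v))=\lambda$ for every $v$. Write $v\sim v'$ if
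\[
\mu^{r-1}\big(L(v)\triangle L(v')\big)<\tfrac12k^{1-r}.
\]

Take any set $Y$ of at most $r+1$ vertices, and add $N-r-1$ independent $\mu$-random vertices to it. Let $\mu'$ be the empirical distribution of the resulting list, and let $V$ be its support. By the bounded differences inequality \cite{McD} and a union bound, with positive probability the following holds: for all $v,v'\in V$, the measures of $L(v)$ and of $L(v)\triangle L(v')$ under $(\mu')^{r-1}$ are within $\eps$ of their measures under $\mu^{r-1}$. Fix such an outcome.

Let $(\Omega,\nu)$ be a distribution on independent sets, with full support, that witnesses $\chi_f(G[V])\le\gamma_1$. Put $w=u\nu$ and $B_v=\{I\in\Omega:v\notin I\}$. Then $w(B_v)\le1$, and the sets of the vertices of any edge cover $\Omega$. By Lemma \ref{stability}, $V$ splits into $k$ classes of $\mu'$-measure $1/k+O(\eta)$ such that every edge of $G[V]$ meets all classes.

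Let $L_i$ be the set of tuples in $V^{r-1}$ that meet every class other than the $i$th. It has measure $\sigma+O(\eta)$. If $v$ is in the $i$th class, then $L(v)\cap V^{r-1}$ is contained in $L_i$ and has measure at least $\sigma-\eps$. So these two sets differ in measure $O(\eta)$. For $i\ne i'$, the sets $L_i$ and $L_{i'}$ differ in measure at least $k^{1-r}-O(\eta)$. As $\eta$ is small, two vertices of $V$ satisfy $v\sim v'$ exactly when they lie in the same class.

We now apply this with $Y$ a set of at most three vertices, a set of $k+1$ vertices, and an edge. It follows that $\sim$ is an equivalence relation with at most $k$ classes, and that every edge meets $k$ classes. Hence $\lambda$ is at most the probability that $r$ independent samples hit all $k$ classes. By Theorem \ref{cover}, applied to the set of classes with unit weights, this probability is at most $\sigma$. This contradiction completes the proof.
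\end{proof}

\section{Concluding remarks}\label{secconc}

Theorem \ref{main} reduces Question \ref{QFHR}, for large uniformity, to an entropy problem in which $r$ no longer appears. We have solved that problem explicitly only when $2m$ is an integer. Proposition \ref{hvalues} shows that $h$ is discontinuous wherever $m$ is an integer, and that the additive constant in Theorem \ref{uniform} cannot be omitted.

\begin{question}
Is there an explicit description of $h(\gamma)$? For rational $\gamma$, is it always attained by a distribution with finite support?
\end{question}

The condition $p/r^3\to\infty$ comes from the rounding in Lemma \ref{reduce}(2). The counting bound $t_r(q,p)\ge\binom pr/\binom qr$ already has order $\gamma^{-r}$ when $p\ge r^2$, which suggests the following.

\begin{question}
Does Theorem \ref{main} hold whenever $p/r^2\to\infty$?
\end{question}

For fixed $r$, the exact value of $\hat t_r(\gamma)$ is still unknown for most $\gamma$. Our counterexample to Question \ref{QFN}(3) requires large $r$ and says nothing about $r=3$. Finally, Theorem \ref{exact} settles the following question only on some intervals.

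\begin{question}[Fang--Gao--Ma--Song \cite{FGMS}]
For all $r\ge3$ and $\gamma>1$, is the sequence $t_r(\lfloor\gamma p\rfloor+1,p+1)$ eventually constant in $p$?
\end{question}

\end{document}
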